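# Flow-geometry microstates with long de Sitter bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the microstates of two-dimensional flow geometries with particles of finite mass, for a general dilaton potential. We classify the fixed-area saddles with disjoint worldlines on every topology. All of them are real, and their action is a sum of horizon terms and worldline terms. This gives the universal overlaps that Espíndola and Miyashita obtained by assuming that non-real saddles contribute. We then replace their $e^{2S}$ species of light particles by any fixed number $q\ge2$. A chain of $k$ such particles supports a purely de Sitter Einstein–Rosen bridge of length proportional to $k$. If each boundary has $D\simeq e^{S}$ states in its energy window, these bridges span a space of dimension $(1-o(1))\min(q^k,D^2)$, and exactly $D^2$ once $k\ge2\lceil\log_qD\rceil$. At the transition we sum the wormholes in closed form. The Gram spectrum is a compound free Poisson law, which differs from the Marchenko–Pastur law of one-particle states.

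## 1 Introduction

Gibbons and Hawking assigned the entropy $A/4G$ to a de Sitter (dS) horizon [1], and one would like to exhibit the states that it counts. For black holes this can be done with the gravitational path integral (GPI). One places matter behind the horizon, computes the small overlaps of the resulting states from wormholes, and finds the rank of their Gram matrix [2–4].

Espíndola and Miyashita [5] applied this method to flow geometries [6], which have an AdS$_2$ boundary and a dS$_2$ interior. With one infinitely heavy particle behind the horizon they obtained $\dim\mathcal H_{\bf Flow}\simeq e^{2S_{\rm flow}}$. The Einstein–Rosen (ER) bridge of such a state is almost entirely AdS. They also argued that light particles, whose bridges are purely dS, span the same space. That second result has three limitations.

1. None of the wormholes that it requires exists as a real smooth geometry. Their contribution is assumed, as [5] states explicitly.
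2. It needs $e^{2S_{\rm flow}}$ species of light particles. We estimate in Section 2.3 that their thermal atmosphere would overwhelm the background.
3. The dS bridges are shorter than $\pi$ dS radii, and only one dilaton potential is treated.

Other counts of dS microstates use branes or shells directly in dS space [7, 8]. The closest in method is that of de Boer, Liska and Salehi Vaziri [8], who use Lorentzian wormholes with conical singularities. Each of their configurations either violates the null energy condition or involves more than one cosmological constant. For flow geometries, Rolph [9] has computed the disc density of states beyond the classical approximation.

Several ingredients of this paper come from work on black holes. Finite masses can be handled in JT gravity, where the amplitudes are known exactly [2, 10]. States with several shells appear in [3, 11], and long wormholes supported by random matter in [12]. The relation of such geometries to Gaussian matrices and random tensor networks is developed in [13–15]. Our gravitational tool is the fixed-area method [16–18].

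In this work we remove all three limitations. The results are semiclassical, in the sense of the rules stated in Section 3.2, and can be summarized as follows.

First, for a general potential and finite masses, each pairing of the operator insertions has exactly one fixed-area saddle, and this saddle is real. Its weight is given in Eq. (4.6). The finite-mass overlaps assumed in [5] are a special case.

Second, $q\ge2$ species of positive mass are enough. Let $\mathcal H_k$ be the span of the $q^k$ dS bridges made of $k$ particles. Let $D$ be the integral of the disc density of states over the energy window, so that $\log D\simeq S_{\rm flow}$. Then
$$
\dim\mathcal H_k=(1-o(1))\min(q^k,D^2),\qquad \dim\mathcal H_k=D^2\quad\text{for }k\ge2\lceil\log_qD\rceil. \tag{1.1}
$$

Third, we determine the Gram spectrum when $q^k/D^2\to c$. In the simplest case its free cumulants are
$$
\kappa_n=c^{\,n-1}u_n^2,\qquad u_n=\frac1n\,[z^{n-1}]\prod_{j\ge0}(1+q^{-j}z)^n, \tag{1.2}
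$$
where $[z^{n-1}]$ extracts a coefficient. One-particle states have $\kappa_n=c^{\,n-1}$ instead. For $c>1$ the nonzero spectrum is separated from zero. As a result any given state, including one with an AdS bridge, is approximated by a superposition of dS bridges whose coefficients have bounded norm.

**Organization.** Section 2 constructs the geometries, and Section 3 defines the states and the path integral. Section 4 computes all moments of the Gram matrix. Section 5 finds the dimension at finite $D$, and Section 6 finds the spectrum at the transition. Section 7 discusses the scope of the results. The appendices contain checks of the amplitudes and the facts from free probability that we use.

## 2 Flow chain geometries

### 2.1 Flow geometries

In the notation of [5] we set $\ell=8\pi G_2=\widetilde\Phi_b=1$ and $S_0=\Phi_0/4G_2$. The Euclidean action is
$$
I_E=-S_0\chi-\frac12\int\!\sqrt g\,\big(\Phi R+V(\Phi)\big)-\int_\partial\! ds\,\Phi(K-1)+\sum_{\rm lines}\Big(m\!\int\! ds-2m\log\Phi_c\Big). \tag{2.1}
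$$
Here $R$ and $K$ include their distributional parts. The boundary lies at $\Phi=\Phi_c\to\infty$, and a segment of renormalized length $b$ has proper length $\Phi_cb$. We take $V$ continuous and piecewise smooth, with an antiderivative $W=\Phi^2+o(1)$ at large $\Phi$.

Away from the particles, the field equations are $\nabla_\mu\nabla_\nu\Phi=\frac12Vg_{\mu\nu}$ and $R=-V'$. They imply
$$
|\nabla\Phi|^2=f(\Phi):=W(\Phi)-2E,\qquad ds^2=f\,d\tau^2+\frac{d\Phi^2}{f}, \tag{2.2}
$$
where the constant $E$ is the boundary energy. The horizon $\Phi_h(E)$ is the largest zero of $f$, which we assume to be simple. Its inverse temperature and entropy are
$$
\beta=\frac{4\pi}{V(\Phi_h)},\qquad S_{\rm flow}=S_0+2\pi\Phi_h. \tag{2.3}
$$

Our main example is the sharp centaur studied in [5]. It has $V=2|\Phi|$ and $E=-a^2/2$ with $a>0$, so $f=\Phi|\Phi|+a^2$, $\Phi_h=-a$ and $\beta=2\pi/a$. The region $\Phi<0$ is dS$_2$.

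### 2.2 Euclidean particle trajectories

Let a worldline separate regions of energies $E_\pm$, and let $p_\pm$ be the outward normal derivatives of $\Phi$ on its two sides. The junction condition is $p_++p_-=m$. Continuity of $\Phi$ and Eq. (2.2) give $\dot\Phi^2+p_\pm^2=f_\pm$, where a dot denotes $d/ds$. Hence
$$
p_\pm=\frac m2\pm\frac{E_--E_+}{m},\qquad f_\pm\dot\tau_\pm=p_\pm. \tag{2.4}
$$
The $p_\pm$ are constant, so the worldline is a geodesic on both sides. We always take $|E_+-E_-|<m^2/2$, which makes both $p_\pm$ positive.

The particle turns at the largest root $\Phi_*$ of $f_\pm=p_\pm^2$. We assume that this root is simple too; for the sharp centaur at equal energies this excludes only $m=2a$. The Euclidean time covered by the worldline is
$$
\Delta\tau_\pm=2\int_{\Phi_*}^\infty\frac{p_\pm\,d\Phi}{f_\pm\sqrt{f_\pm-p_\pm^2}}. \tag{2.5}
$$

In the sharp centaur with $E_+=E_-$, the particle reaches the dS region when $m<2a$. In that case
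$$
\Delta\tau=\frac\beta2+\frac\beta\pi\,{\rm arctanh}\frac m{2a}>\frac\beta2. \tag{2.6}
$$
Two such worldlines do not fit around a smooth horizon. This is the obstruction met in [5].

### 2.3 Long dS ER bridges

Place $k$ particles of mass $m$ in a row on a time-symmetric slice, with energy $E$ in all $k+1$ regions. Starting from the left horizon, the dilaton rises from $\Phi_h$ to $\Phi_*$ at the first particle and then falls back to $\Phi_h$. This pattern repeats $k$ times. We call the $k-1$ interior minima *necks*. The bridge has length $kL_0$, with
$$
L_0=2\int_{\Phi_h}^{\Phi_*}\frac{d\Phi}{\sqrt f}. \tag{2.7}
$$
Since $\Phi_*\to\Phi_h$ as $m\to0$, light enough particles keep the whole bridge inside any dS region that surrounds the horizon. The bound on $m$ does not depend on $k$.

For the sharp centaur and any $m<2a$, we have $L_0=2\arcsin(m/2a)$. The Lorentzian solution between the two outer bifurcation points is
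$$
ds^2=-dt^2+\cosh^2\!t\,dx^2,\qquad 0\le x\le kL_0,
$$
$$
\Phi=-a\cosh t\,\cos(x-jL_0)\qquad\text{for }|x-jL_0|\le L_0/2. \tag{2.8}
$$
The particles are comoving, at $x=(j-\frac12)L_0$. On either side of each one the normal derivative is $a\sin(L_0/2)=m/2$, as required. Because $L_0<\pi$, the dilaton is negative throughout, so this interior is exactly dS$_2$ at all times.

Chains also avoid a difficulty of the one-particle family. The local temperature at $\Phi=0$ is $1/2\pi$, so a species with $m<2a$ is populated there with Boltzmann factor $e^{-2\pi m}>e^{-4\pi a}$. With $e^{2S_{\rm flow}}$ species, the total population is at least of order $e^{2S_0-8\pi a}$. This is exponentially large in the usual regime $S_0\gg a$. With a fixed number of species and $m\gg1$, it is exponentially small.

## 3 Microstate counting

### 3.1 Microcanonical states and their Gram matrix

Let $\mathcal O_1,\dots,\mathcal O_q$ be Hermitian boundary operators that create $q$ species of mass $m$. Take $k\ge3$. Choose disjoint energy windows $\mathcal E_0,\dots,\mathcal E_{k-1}$ of width at most $\varepsilon$, all within $k\varepsilon$ of $E$, and put $\mathcal E_k=\mathcal E_0$. Let $P_j$ project onto $\mathcal E_j$.

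We regard operators as two-sided states. For each word $w\in\{1,\dots,q\}^k$ we define
$$
\Psi_w\propto P_0\,\mathcal O_{w_1}P_1\,\mathcal O_{w_2}\cdots P_{k-1}\mathcal O_{w_k}P_k,\qquad G_{ww'}={\rm tr}\,\Psi_w^\dagger\Psi_{w'}. \tag{3.1}
$$
The normalization is $\overline{G_{ww}}=1$, where a bar denotes the GPI. There are $\Omega=q^k$ states, and their span $\mathcal H_k$ has dimension ${\rm rank}\,G$.

These states share the same exterior and contain the bridge of Section 2.3. As for any state of sharp energy, the relative boost across each neck is uncertain. Such boosts do not change the dilaton profile along the slice through the necks.

### 3.2 Rules for the path integral

We use three rules.

- **R1.** We sum over oriented surfaces and over disjoint worldlines that join insertions of the same species. This is the class of configurations considered in [3–5].
- **R2.** We use the fixed-area method [16–18]. The value of $\Phi$ at each of its extrema is first held fixed, which allows a cone there. The remaining integral is evaluated at its stationary points. The fixed values are integrated last, each with the measure that it has on the disc.
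- **R3.** A projector $P_j$ restricts the energy of its boundary segment to $\mathcal E_j$. To give the segment a length $b>0$, we write $P_j=(P_je^{bH})e^{-bH}$.

With the measure in R2 the disc gives $\int dE\,\rho(E)e^{-bE}$, where $\rho$ is $e^{S_{\rm flow}}$ times a prefactor that we do not need. A measure that is local at the tip cannot depend on the cone angle. The reason is that the angle can be varied by changing $b$, while at fixed energy $b$ can enter only through $e^{-bE}$.

We define
$$
D_j=\int_{\mathcal E_j}\rho(E)\,dE, \tag{3.2}
$$
and adjust the windows so that these numbers are integers, with $D_0=D_k=D$ and $D_j=N$ at every neck. Equations (1.1) and (1.2) refer to $N=D$. So far the $D_j$ are only disc amplitudes; we have not assumed that they count states.

## 4 Gram matrix from gravitational path integrals

### 4.1 Saddles on every topology

Cut a stationary configuration along its worldlines, and call the pieces *faces*. We claim that every face is a disc with exactly one horizon.

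A face $F$ touches the asymptotic boundary, because every worldline ends there. Equation (2.2) holds on $F$ with a single energy $E_F$, which must lie in the window of each of its boundary segments. By (2.4), $\nabla\Phi$ points outward along the particle sides of $F$. It also points outward along the asymptotic segments. Hence $\Phi$ has a minimum in the interior of $F$.

Since $f\ge0$ on $F$ and $F$ is connected to the boundary, we have $\Phi\ge\Phi_h(E_F)$, with equality at every critical point. The Hessian there is $\frac12V(\Phi_h)g_{\mu\nu}$, which is positive. Each critical point is therefore an isolated minimum of index $+1$, whether or not it is conical. By the Poincaré–Hopf theorem their number is $\chi(F)\le1$. This proves the claim.

Every gradient line runs from the horizon to $\partial F$. So $F$ is a region $\Phi_h\le\Phi\le\Phi_\partial(\tau)$ of the metric (2.2), with cone angle
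$$
\Theta_F=\frac{2\pi}{\beta(E_F)}\Big(b_F+\sum_{\text{sides of }F}\Delta\tau\Big), \tag{4.1}
$$
where $b_F$ is the total length of its asymptotic segments.

Conversely, a pairing of the insertions determines the boundary cycles of the faces. Given their energies, we build each face by placing around a common tip one sector for each particle side and one for each segment. Equation (2.4) ensures that the faces can be glued. Thus **each pairing, with each allowed assignment of energies to its faces, has exactly one fixed-area saddle, and this saddle is real.**

The obstruction (2.6) now says only that $\Theta_F>2\pi$ when a face has two or more light sides. The worldlines stay disjoint, and all boundary lengths are positive.

### 4.2 On-shell action

**Faces.** Let $I_F=-\frac12\int_F\sqrt g\,(\Phi R+V)-\oint_{\partial F}\Phi K\,ds$, corners included. Away from the tip we have $\sqrt g=1$ and
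$$
-\tfrac12(\Phi R+V)=\partial_\Phi\big(\tfrac12\Phi V-f\big).
$$
The lower limit of the $\Phi$ integral gives $-\Phi_h\Theta_F$, and the curvature at the tip gives $-\Phi_h(2\pi-\Theta_F)$. The cone angle cancels, and the bulk term is
$$
-2\pi\Phi_h+\oint\big(\tfrac12\Phi V-f\big)d\tau .
$$

Define an angle $\alpha$ along $\partial F$ by $\sqrt f\,\dot\tau=\cos\alpha$ and $\dot\Phi/\sqrt f=\sin\alpha$. It is single valued because $\dot\tau>0$. Then $K\,ds=\frac12V\,d\tau-d\alpha$, and corners are jumps of $\alpha$. Adding the boundary term and integrating by parts, we find
$$
I_F=-2\pi\Phi_h-\oint_{\partial F}\big(f\,d\tau+\alpha\,d\Phi\big). \tag{4.2}
$$

**Asymptotic segments.** Here $d\Phi=0$ and $\sqrt f\int d\tau=\Phi_cb$. Together with its counterterm, a segment contributes $\Phi_cb\,(\Phi_c-\sqrt f)\to bE_F$.

**Worldlines.** At an endpoint of a worldline, the exterior angle of the full surface is the sum of the exterior angles of the two faces, minus $\pi$. Each endpoint therefore adds $\pi\Phi_c$ to $\sum_FI_F$. The terms that belong to one worldline are
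$$
J=2\pi\Phi_c-2m\log\Phi_c+\int ds\Big[m-\sum_\pm\Big(\sqrt{f_\pm-\dot\Phi^2}+\dot\Phi\arcsin\frac{\dot\Phi}{\sqrt{f_\pm}}\Big)\Big]. \tag{4.3}
$$
This expression does not use the junction condition. Even for an off-shell profile $\Phi(s)$, it depends on the rest of the surface only through $E_\pm$.

On shell the square roots add up to $m$, which leaves
$$
J(E_+,E_-)=2\pi\Phi_*+\lim_{\Phi_c\to\infty}\Big[2\sum_\pm\int_{\Phi_*}^{\Phi_c}\!\arcsin\frac{p_\pm}{\sqrt{f_\pm}}\,d\Phi-2m\log\Phi_c\Big]. \tag{4.4}
$$
The limit exists because $p_++p_-=m$. Differentiating (4.3) at its stationary point gives
$$
\partial J/\partial E_\pm=\Delta\tau_\pm. \tag{4.5}
$$

**Total.** The Euler characteristic is the number of faces minus the number of worldlines. The factors $e^{-bE_F}$ cancel by R3. A pairing therefore has weight
$$
\int\prod_{\rm faces}dE_F\,\rho(E_F)\prod_{\rm lines}v(E_+,E_-),\qquad v=e^{-S_0-J}, \tag{4.6}
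$$
where each $E_F$ ranges over the intersection of the windows on $\partial F$.

### 4.3 $n$-th moment

By (4.5), we may treat $v$ as constant on each pair of windows. For a pairing with $nk$ lines the relative error is $O(nk\varepsilon\Delta\tau)$. All weights are positive, so the same bound holds for their sum. From now on we work in the narrow-window limit $k\varepsilon\Delta\tau\to0$. For $k=O(S_{\rm flow})$ it suffices to take $S_0\to\infty$ with $\varepsilon\propto S_{\rm flow}^{-2}$, and then $\log D=S_{\rm flow}+O(\log S_{\rm flow})$.

A face now contributes $D_j$ if all its segments carry the window $\mathcal E_j$, and zero otherwise.

Consider first the one-particle states $P_0\mathcal O_iP_0$, with arbitrary masses $m_i$. For distinct species, the cyclic product of $n$ overlaps has one pairing, and that pairing has two faces. Each norm equals $D^2v_i$. Hence
$$
\overline{G_{i_1i_2}G_{i_2i_3}\cdots G_{i_ni_1}}=\frac{D^2\prod_lv_{i_l}}{\prod_lD^2v_{i_l}}=D^{-2(n-1)}. \tag{4.7}
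$$
This is the microcanonical universal overlap of [5], now derived from real geometries and for a general potential.

In general, faces are index loops and worldlines are propagators. The sum of (4.6) over pairings is thus Wick's theorem for independent Gaussian Hermitian matrices $\mathcal O_i$ on $\bigoplus_{j<k}\mathbb C^{D_j}$, with variance $v$ in each block. The blocks used in (3.1) are distinct and off-diagonal. The GPI therefore computes, on all topologies, the moments of the ensemble
$$
\Psi_w=\frac{X^{(1)}_{w_1}X^{(2)}_{w_2}\cdots X^{(k)}_{w_k}}{\sqrt{D_0D_1\cdots D_k}}, \tag{4.8}
$$
where the $X^{(j)}_i$ are independent $D_{j-1}\times D_j$ matrices of standard complex Gaussians. Our statements about the rank and spectrum of $G$ refer to this ensemble.

In ${\rm tr}\,G^n$, the $j$-th particles of the $n$ kets are joined to those of the $n$ bras by a permutation $\sigma_j\in S_n$. Let $|\sigma|$ be $n$ minus the number of cycles of $\sigma$, and let $d(\sigma,\sigma')=|\sigma^{-1}\sigma'|$. Put $\sigma_0=\sigma_{k+1}=\gamma$, where $\gamma=(1\,2\cdots n)$.

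The sum over species at site $j$ gives $q^{n-|\sigma_j|}$. The $j$-th region has $n-d(\sigma_j,\sigma_{j+1})$ faces. Therefore
$$
M_n:=\frac1\Omega\overline{{\rm tr}\,G^n}=\Omega^{n-1}\sum_{\sigma_1,\dots,\sigma_k}\ \prod_{j=1}^kq^{-|\sigma_j|}\prod_{j=0}^kD_j^{-d(\sigma_j,\sigma_{j+1})}. \tag{4.9}
$$

## 5 Dimension of the flow Hilbert space

Every $\Psi_w$ in (4.8) is a $D\times D$ matrix, so
$$
\dim\mathcal H_k\le\min(q^k,D^2). \tag{5.1}
$$
The heavy-particle states of [5] obey the same rules and are matrices of the same size. Adding them cannot raise the dimension above $D^2$.

Now let $N\ge D$ and $k\ge2h$, where $h=\lceil\log_qD\rceil$. We show that the dimension $D^2$ is attained. The argument is the usual genericity argument for matrix product states; see [19] for the harder case in which all sites carry the same matrices.

The $D^2\times D^2$ minors of the array of components of the $\Psi_w$ are polynomials in the Gaussian entries. A nonzero polynomial vanishes with probability zero. It is therefore enough to find one choice of matrices for which the states span. Padding with zeros, we may take $N=D$.

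Label the species by $i=0,\dots,q-1$ and the basis vectors by $x=0,\dots,D-1$. Let $B_i|x\rangle=|qx+i\rangle$ if $qx+i<D$, and zero otherwise. If $i_1,\dots,i_h$ are the base-$q$ digits of $x$, least significant first, then $B_{i_1}\cdots B_{i_h}|0\rangle=|x\rangle$. Choose
$$
X_i^{(j)}=\begin{cases}B_i,&j<h,\\ B_i|0\rangle\langle0|,&j=h,\\ \mathbf 1,&h<j\le k-h,\\ B_i^\dagger,&j>k-h.\end{cases}
$$
The products then include every $|x\rangle\langle x'|$. Hence, with probability one,
$$
\dim\mathcal H_k=D^2\simeq e^{2S_{\rm flow}}\qquad\text{for }k\ge2\lceil\log_qD\rceil. \tag{5.2}
$$
In particular $\mathcal H_k$ contains every heavy-particle state in the window, and so equals $\mathcal H_{\bf Flow}$.

By (5.1), the states cannot span if $k<2\log_qD$. This locates the threshold to within two particles. For the sharp centaur, the bridge length at the threshold is
$$
L_*\simeq\frac{4S_{\rm flow}}{\log q}\,\arcsin\frac m{2a}. \tag{5.3}
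$$

## 6 Long-bridge limit and the Gram spectrum

The argument of Section 5 does not exclude that most eigenvalues of $G$ are extremely small, and it says nothing below the threshold. We settle both points by computing the spectrum in the limit
$$
D\to\infty,\qquad q^k/D^2\to c\in(0,\infty),\qquad D/N\to y\in[0,q), \tag{6.1}
$$
with $q$ fixed.

Sums such as (4.9) are familiar from random tensor networks, usually on a fixed graph with large bond dimensions [20]. One-sided spectra of random matrix product states are studied in [21]. Here the chain has two ends, and its length grows as $2\log_qD$.

### 6.1 Leading wormholes

For a term of (4.9), define
$$
r=\min_{1\le j\le k}|\sigma_j|,\qquad \Lambda=\sum_{j=0}^kd(\sigma_j,\sigma_{j+1}),\qquad e=\Lambda-2(n-1-r).
$$
The sequence starts and ends at $\gamma$, and $|\gamma|=n-1$. The triangle inequality therefore gives $e\ge0$. Let $\Lambda'$ be the part of $\Lambda$ with $0<j<k$. The term equals
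$$
\Big(\frac\Omega{D^2}\Big)^{n-1-r}D^{-e}\Big(\frac DN\Big)^{\Lambda'}\prod_{j=1}^kq^{-(|\sigma_j|-r)}. \tag{6.2}
$$

A sequence is determined by a list of $\Lambda$ transpositions and their positions. There are thus at most $(n^2(k+1))^\Lambda$ sequences with a given $\Lambda$. Using $D/N\le q$, we bound the sum of all terms with $e\ge1$ by
$$
C_n\sum_{e\ge1}\big(qn^2(k+1)\big)^{2n-2+e}D^{-e}=O\big(k^{2n-1}/D\big). \tag{6.3}
$$
This tends to zero because $k=O(\log D)$.

Write $\sigma'\le\sigma$ when $|\sigma'|+d(\sigma',\sigma)=|\sigma|$. We have $e=0$ exactly when all the triangle inequalities are saturated, that is, when
$$
\gamma\ge\sigma_1\ge\sigma_2\ge\cdots\ge\eta\le\cdots\le\sigma_{k-1}\le\sigma_k\le\gamma. \tag{6.4}
$$
Here $\eta$ is the unique minimal permutation in the sequence, and $|\eta|=r$. For such a sequence $\Lambda'=(|\sigma_1|-r)+(|\sigma_k|-r)$, so (6.2) factorizes into contributions from the two ends.

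Each site above $\eta$ contributes a factor of at most $1/q$. The number of descending chains grows only polynomially with the number of such sites. The sums at the two ends therefore converge absolutely, and the condition that the ends do not overlap drops out as $k\to\infty$. We obtain
$$
\lim M_n=\sum_{\eta\le\gamma}c^{\,n-1-|\eta|}A(\eta)^2,\qquad A(\eta)=\sum_{\gamma\ge\sigma_1\ge\sigma_2\ge\cdots}y^{|\sigma_1|-|\eta|}\prod_{j\ge1}q^{-(|\sigma_j|-|\eta|)}. \tag{6.5}
$$
The chains in $A(\eta)$ are eventually equal to $\eta$, and we use $0^0=1$.

Geometrically, the middle of the bridge is glued by a single permutation, as for a one-particle state. The particles near either horizon can be glued differently at a finite cost.

### 6.2 Resummation

Let $u_n(y)$ be the value of $A({\rm id})$ in $S_n$, and put $\zeta=\eta^{-1}\gamma$. The map $\sigma\mapsto\eta^{-1}\sigma$ takes the interval $[\eta,\gamma]$ to $[{\rm id},\zeta]$. It preserves the order and lowers $|\sigma|$ by $|\eta|$.

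The interval $[{\rm id},\zeta]$ is a product over the cycles $C$ of $\zeta$, so $A(\eta)=\prod_Cu_{|C|}$, where $|C|$ is the size of the cycle. We also have $n-1-|\eta|=\sum_C(|C|-1)$. As $\eta$ varies, $\zeta$ runs once over the non-crossing partitions $NC(n)$ (Appendix B). Thus
$$
\lim M_n=\sum_{\zeta\in NC(n)}\ \prod_{C\in\zeta}\kappa_{|C|},\qquad \kappa_n=c^{\,n-1}u_n(y)^2. \tag{6.6}
$$
The $\kappa_n$ are therefore the free cumulants of the limiting spectrum.

Separating the first permutation of the chain in the same way gives
$$
u_n(y)=\sum_{\sigma\in NC(n)}\ \prod_{C\in\sigma}(y/q)^{|C|-1}u_{|C|}(1). \tag{6.7}
$$
To solve this recursion, first restrict the chains by $\sigma_j={\rm id}$ for $j>l$. Let $\mathcal S_{y,l}$ be the $S$-transform of the resulting moment sequence, so that $\mathcal S_{y,0}=1$. Equations (6.7) and (B.2) give
$$
\mathcal S_{y,l}(z)=\frac{\mathcal S_{1,l-1}(yz/q)}{1+yz/q}=\prod_{j=1}^l\frac1{1+yq^{-j}z}. \tag{6.8}
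$$
This is the $S$-transform of the free multiplicative convolution of the Marchenko–Pastur laws ${\rm MP}(yq^{-j})$, for $j=1,\dots,l$.

Each parameter $yq^{-j}$ is less than one. For every $l$, the convolution is therefore supported in $[x_-,x_+]$, where
$$
x_\pm=\prod_{j\ge1}\Big(1\pm\sqrt{yq^{-j}}\Big)^2,\qquad 0<x_-\le x_+<\infty. \tag{6.9}
$$
The truncated moments increase to $u_n(y)$ as $l\to\infty$. Hence the $u_n(y)$ are the moments of a probability law $\mu$ on $[x_-,x_+]$. Lagrange inversion of (B.1) gives
$$
u_n(y)=\frac1n\,[z^{n-1}]\Big((1+z)\prod_{j\ge1}(1+yq^{-j}z)\Big)^n, \tag{6.10}
$$
which is (1.2) when $y=1$.

For example, $u_2=1+y/(q-1)$. With two species and $N=D$, the variance of the Gram spectrum is $4c$, four times the one-particle value. The Marchenko–Pastur law is recovered only for wide necks, $y\to0$.

### 6.3 Spectrum and dimension

The numbers $u_n^2$ are the moments of $xx'$, where $x$ and $x'$ are independent with law $\mu$. There is one factor for each horizon.

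Let $T$ be a $D^2\times D^2$ diagonal matrix with entries in $[x_-^2,x_+^2]$, whose distribution tends to that of $xx'$. Let $Z$ be a $D^2\times\Omega$ Gaussian matrix with entries of variance $D^{-2}$. By Appendix B, (6.6) gives the moments of the limiting spectral law $\nu$ of $Z^\dagger TZ$. Now
$$
x_-^2\,Z^\dagger Z\le Z^\dagger TZ\le x_+^2\,Z^\dagger Z,
$$
and these inequalities hold for each ordered eigenvalue. Comparison with ${\rm MP}(c)$ shows that
$$
\nu(\{0\})=\max(0,1-1/c), \tag{6.11}
$$
and that the rest of $\nu$ lies in $[\lambda_-,\lambda_+]$, with
$$
\lambda_\pm=x_\pm^2\,(1\pm\sqrt c\,)^2. \tag{6.12}
$$

Since $\nu$ has compact support, convergence of moments implies that the mean spectral distribution of $G$ converges weakly to $\nu$. Applying this to the open set $(0,\infty)$ gives
$$
\liminf\ \overline{{\rm rank}\,G}/\Omega\ \ge\ \min(1,1/c).
$$
Together with the upper bound (5.1), this yields
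$$
\frac{\dim\mathcal H_k}{\min(q^k,D^2)}\to1\qquad\text{in probability}. \tag{6.13}
$$

For $N=D$ the conclusion also holds in the two extreme regimes. If $q^k/D^2\to\infty$, it follows from (5.2). If $q^k/D^2\to0$, the estimates of Section 6.1 leave only the term with all $\sigma_j=\gamma$, so $M_n\to1$ and $\nu=\delta_1$. This completes the derivation of (1.1).

### 6.4 Expanding other states in dS bridges

Take $c>1$ and fix $0<\lambda_0<\lambda_-$. The operator $Q=\sum_w|\Psi_w\rangle\langle\Psi_w|$ has the same nonzero eigenvalues as $G$. Let $\Pi$ project onto its eigenvalues above $\lambda_0$. By (6.11) and (6.12), $\overline{{\rm tr}\,\Pi}/D^2\to1$.

The ensemble (4.8) is invariant under $\Psi_w\to U\Psi_wU'$ for unitary $U$ and $U'$. This action is irreducible, so $\overline\Pi=(1-o(1))\mathbf 1$.

Let $|\xi\rangle$ be any unit vector that is independent of the $X_i^{(j)}$, and set $z_w=\langle\Psi_w|Q^{-1}\Pi|\xi\rangle$. Then $\sum_wz_w|\Psi_w\rangle=\Pi|\xi\rangle$, and therefore
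$$
\overline{\Big\|\,|\xi\rangle-\sum_wz_w|\Psi_w\rangle\Big\|^2}\to0,\qquad \sum_w|z_w|^2=\langle\xi|Q^{-1}\Pi|\xi\rangle\le\frac1{\lambda_0}. \tag{6.14}
$$
This applies to the microcanonical thermofield double, to product states, and to the heavy-particle states of [5]. None of these expansions relies on cancellations between large coefficients.

## 7 Discussion

The flow Hilbert space is spanned by purely dS bridges made from two species of light particles. The count requires neither a heavy-mass limit nor non-real saddles, and it applies to a general potential. We close with two comments.

### 7.1 The necks

The restriction $y<q$ in (6.1) has a geometric origin. The columns of every $\Psi_w$ lie in the span of the columns of the $q$ matrices $X^{(1)}_i$, and a similar statement holds for the rows. Hence $\dim\mathcal H_k\le(qN)^2$ for every $k$. When $y>q$, the necks limit the count and no length of bridge is sufficient. A bottleneck of this kind was found for two-shell black holes in [11]. Section 6 shows that in our family it sets in precisely when $\log N$ falls more than $\log q$ below $\log D$.

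### 7.2 Scope of the approximation

Our derivation starts from R1–R3, which leave out three effects that are also absent from [5]. These are closed matter loops, topologies that have no fixed-area saddle, and intersecting worldlines.

In JT gravity, intersections give non-Gaussian corrections to the operator statistics [13]. On the disc, a crossing pair of lines has four window integrals where a disjoint pair has three, so it carries an extra power of $\varepsilon$. We expect intersections to be suppressed in narrow windows more generally, but we have not proved a bound that is uniform in $k$.

Finally, the horizon counted here and in [5] is a minimum of the dilaton. In a reduction from the Nariai geometry it corresponds to the black hole horizon [6, 9]. Section 4.1 uses this property, through the outward direction of $\nabla\Phi$. Counting the states of a dilaton maximum with positive masses remains open.

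## Appendix A: Checks of the amplitudes

### A.1 Sharp centaur

For $m<2a$ and $E_+=E_-=E$, integrating $dJ/dE=2\Delta\tau$ with (2.6) gives
$$
J=-2\pi a-4a\,{\rm arctanh}\frac m{2a}-m\log\Big(\frac{4a^2}{m^2}-1\Big)+{\rm const}.
$$
The one-particle norm is smooth when $b=\beta-\Delta\tau$ on each side. Its action is then
$$
-S_0+4\pi a+2bE+J=-S_0+a^2b-m\log\Big(\frac{4a^2}{m^2}-1\Big)+{\rm const}.
$$
This agrees with [5], up to a constant that depends only on $m$ and normalizes the operator.

### A.2 JT gravity

Put $\omega=\sqrt{2E}$. The exact JT amplitudes with disc faces have the form (4.6), for any number of sides [22, 13]. They have $\rho\propto e^{S_0}\sinh2\pi\omega$ and $v\propto e^{-S_0}\prod_{\pm,\pm}\Gamma(m\pm i\omega_+\pm i\omega_-)$, where $m\gg1$ is the operator dimension. Stirling's formula gives
$$
-\frac{\partial\log v}{\partial E_+}\simeq\frac2{\omega_+}\Big[\arctan\frac{\omega_++\omega_-}m+\arctan\frac{\omega_+-\omega_-}m\Big]=\frac2{\omega_+}\arctan\frac{\omega_+}{p_+}.
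$$
This equals (2.5) for $f_+=\Phi^2-\omega_+^2$, in agreement with (4.5). Our rules therefore reproduce the semiclassical limit of the exact answer, including for wormholes that have no real smooth saddle.

### A.3 Removing the cones

Fix a pairing, with all faces at energy $E$ and with at most $n_s$ particle sides per face. Modify $V$ in an arbitrarily thin layer around $\Phi_h$. Keep $V$ positive there, and keep $W$ unchanged at $\Phi_h$ and outside the layer. Then $\Phi_h$, $\Delta\tau$ and $J$ do not change.

We can nevertheless make $V(\Phi_h)$ so small that the new $\beta$ exceeds $n_s\Delta\tau$. By (4.1), positive lengths $b_F$ can then be chosen so that $\Theta_F=2\pi$ on every face. Each conical wormhole thus has the same fixed-energy action as a real smooth wormhole, in a theory that differs only in a thin layer at the horizon. The modification is a thin version of the stretched horizon of [23].

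## Appendix B: Facts from free probability

The following statements can be found in [24].

**Permutations.** The permutations $\sigma\le\gamma$ form a lattice that is isomorphic to $NC(n)$, with cycles corresponding to blocks. The map $\eta\mapsto\eta^{-1}\gamma$ is a bijection of this lattice, the Kreweras complement. The interval $[{\rm id},\zeta]$ is the product of the lattices $NC(|C|)$ over the cycles $C$ of $\zeta$.

**Transforms.** Moments $m_n$ and free cumulants $\kappa_n$ are related by $m_n=\sum_{\zeta\in NC(n)}\prod_{C\in\zeta}\kappa_{|C|}$. Put $\psi(z)=\sum_{n\ge1}m_nz^n$ and $\mathcal R(z)=\sum_{n\ge1}\kappa_nz^n$. The $S$-transform is
$$
\mathcal S(z)=\frac{1+z}z\,\psi^{-1}(z)=\frac{\mathcal R^{-1}(z)}z. \tag{B.1}
$$
A sequence with free cumulants $t^{n-1}m_n$ has $\mathcal R(z)=\psi(tz)/t$. By (B.1), its $S$-transform is
$$
\frac{\mathcal S(tz)}{1+tz}. \tag{B.2}
$$

The free multiplicative convolution of two laws is the law of $A^{1/2}BA^{1/2}$, for free positive operators $A$ and $B$ with those laws. It multiplies $S$-transforms. Its support lies between the product of the lower endpoints and the product of the upper endpoints.

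**Gaussian matrices.** Let $Z$ be a $d\times\Omega$ complex Gaussian matrix with entries of variance $1/d$, and let $\Omega/d\to c$. Let $T\ge0$ be uniformly bounded, with limiting moments $t_n$. The spectrum of $Z^\dagger TZ$ then converges to the compound free Poisson law with free cumulants $c^{\,n-1}t_n$ [24, 25].

For $T=\mathbf 1$ this law is ${\rm MP}(c)$. It has $\mathcal S(z)=1/(1+cz)$, an atom of mass $\max(0,1-1/c)$ at zero, and a density on $[(1-\sqrt c)^2,(1+\sqrt c)^2]$.
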